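\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{KdV6: All Symmetries and All Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kupershmidt attached to every bi-Hamiltonian hierarchy a nonholonomic deformation, modelled on
$KdV6$, and conjectured that the deformed flows commute. We prove this for all such hierarchies,
continuous and discrete, without solving the constraint. We then determine all local symmetries
and all local conservation laws of $KdV6$ and of every higher flow $KdV_n6$. Besides the hierarchy
inherited from $KdV$ there is a second infinite commuting hierarchy, with its own conserved
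densities, and there is no third. The classification is carried out for any number $M$ of sources
of arbitrary multiplicities, where it gives exactly $M+1$ hierarchies.
\end{abstract}

\section{Introduction}

The local symmetries and conservation laws of the $KdV$ equation have been completely known for
decades. For its sixth-order relative only partial lists have been available.

That relative, $KdV6$, was found by Karasu-Kalkanl\i, Karasu, A.~Sakovich, S.~Sakovich and
Turhan [4]. We write it as
\begin{equation}
u_t=u_{xxx}+6uu_x-w_x,\qquad w_{xxx}+4uw_x+2u_xw=0. \tag{1.1}
\end{equation}
Kupershmidt [9] recognized in (1.1) an instance of a general construction. A bi-Hamiltonian
hierarchy $K_n=B^1(\delta H_{n+1}/\delta u)=B^2(\delta H_n/\delta u)$ is deformed into
\begin{equation}
u_{t_n}=K_n-B^1(w),\qquad B^2(w)=0. \tag{1.2}
\end{equation}
The hierarchy $KdV_n6$, of which (1.1) is the member $n=2$, corresponds to
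\begin{equation}
B^1=\p=\p_x,\quad B^2=\p^3+4u\p+2u_x,\quad H_1=u/2,\quad H_2=u^2/2,\ \dots \tag{1.3}
\end{equation}
He showed that the $H_m$ remain conserved, and conjectured that the flows (1.2) still commute. He
checked this in examples by solving the constraint in the form $w=\delta G/\delta u$. For $KdV_n6$
the solution is a formal series, and the proof of its existence is omitted in [9].

Kersten, Krasil'shchik, Verbovetsky and Vitolo [5] proved the conjecture in a different sense:
each differential system (1.2) is bi-Hamiltonian, and the inherited conservation laws are in
involution. Yao and Zeng [12] related (1.1) to $KdV$ with self-consistent sources. Symmetries
coming from the $KdV$ hierarchy are given in [4,7], and the conserved densities found in [7] are
again those of $KdV$. The authors of [4] expected the complete symmetry algebra to be richer, and
asked what the conservation laws are.

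We settle the conjecture in its original form, and answer both questions for (1.1). Let $\ell_n$
be the Fr\'echet derivative of $K_n$, and $\dagger$ the formal adjoint.

\head{(A)} \emph{For every bi-Hamiltonian hierarchy with local operators $B^1,B^2$, differential
or difference, the flows (1.2) commute. More precisely, the systems (1.2) share one algebra of
local functions, on which their time derivatives are commuting derivations, related by}
\begin{equation}
w_{t_m}-w_{t_n}=(\ell_n-\ell_m)^\dagger(w). \tag{1.4}
\end{equation}

The remaining statements concern the pair (1.3). Fix distinct numbers $\lambda_1,\dots,\lambda_M$,
integers $m_a\ge1$, and a finite sum $K=\sum\nu_nK_n$ with constant coefficients. Consider
\begin{equation}
u_t=K-\sum_{a=1}^M\p(w^a_{m_a-1}),\qquad
(B^2-\lambda_aB^1)(w^a_k)=B^1(w^a_{k-1}),\quad 0\le k<m_a, \tag{1.5}
\end{equation}
where $w^a_{-1}=0$. This class contains $KdV_n6$, its versions with several sources, and the
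higher nonholonomic deformations of Kundu [6]. A constant shift of $u$ preserves the span of the
$K_n$, so we assume $\lambda_1=0$.

Put $B_\lambda=B^2-\lambda B^1$. When dealing with the $a$-th source we write
$\epsilon=\lambda-\lambda_a$ and often drop the index $a$. With $W=\sum_{k<m}w_k\epsilon^k$, the
constraints read $B_\lambda(W)\equiv0 \pmod{\epsilon^m}$. Define
$C=\sum_{k<m}c_k\epsilon^{m-1-k}$ by
\begin{equation}
C^2\equiv W_x^2-2WW_{xx}-(4u-\lambda)W^2 \pmod{\epsilon^m}. \tag{1.6}
\end{equation}
The $x$-derivative of the right side is $-2WB_\lambda(W)$, so $\p(c_k)=0$.

Call a point of the infinitely prolonged system \emph{regular} if $W$ and $C$ are nonzero at
$\epsilon=0$ for every $a$. Such points are open and dense. A \emph{local function} is a germ, at
a regular point, of a holomorphic function of $x,t$ and finitely many derivatives of the fields.
Polynomial, rational and algebraic expressions of any order are thus covered. Let $\C$ be the
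algebra of local functions of $t$, the $c^a_k$ and their $t$-derivatives. Our main results are the
following; all sums are finite.

\head{(B)} \emph{The system (1.5) has explicit local functions $p^a_k,g^a_k$, $1\le a\le M$,
$k\ge0$, such that the flows $u_\tau=K_n$ and $u_\tau=\p(g^a_k)$ extend to pairwise commuting
symmetries. The $H_n$ and the $p^a_k$ are conserved densities of (1.5) and of all these flows.}

\head{(C)} \emph{A local symmetry of (1.5) is determined by its $u$-component. The
$u$-components of local symmetries are exactly the expressions
\begin{equation}
\sum_n a_nK_n+\sum_{a,\,k\ge m_a}b^a_k\,\p(g^a_k)+\sum_{a,\,k<m_a}f^a_k\,\p(g^a_k)
+e\,(xu_x+2u+tK^\sharp). \tag{1.7}
\end{equation}
Here $a_n,b^a_k,e\in\mathbb C$, $f^a_k\in\C$, $K^\sharp=\sum(2n-1)\nu_nK_n$, and $e=0$ if $M>1$.
The coefficients are unique.}

\head{(D)} \emph{Modulo trivial ones, every local conservation law of (1.5) is, in a unique way,
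a linear combination of those with densities $H_n$ $(n\ge1)$ and $p^a_k$ $(k\ge0)$, plus one with
zero density and flux in $\C/\p_t\C$.}

\medskip
For (1.1), where $c^2=w_x^2-2ww_{xx}-4uw^2$, the first densities missing from the $KdV$ list are
$c/w$ and $w/c$. The later ones involve $t$-derivatives of $w$.

Section 2 proves (A). Section 3 introduces coordinates in which (1.5) becomes transparent, and
proves (B). Sections 4 and 5 prove (C) and (D). The last section writes out the answer for $KdV6$.

\head{Remark 1.8.} Several of the tools are old. The resolvent identities of Section 3 go back to
Gel'fand and Dikii [3]. Expanding solutions of a Riccati equation in a parameter is Gardner's
method. It was applied to the Camassa--Holm equation and the associated negative $KdV$ flow in
[2,11]. The consistency of negative $KdV$ flows with distinct parameters is in [1], and the view of
(1.2) as a mixture of positive and negative flows is in [14]. One hierarchy for each
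characteristic direction is familiar from the sine-Gordon equation [13], and Lemma 3.4 is a
computation with a characteristic Lie algebra in the sense of Shabat.

\section{The General Bi-Hamiltonian System}

In this section $u$ and $w$ are columns. ``Jets'' are $x$-derivatives in the differential case
and shifts in the difference case, and all derivations commute with $\p$ or with the shift. Let
$X_n$ be the derivation with $X_n(u)=K_n$. We use two standard facts ([10, Ch.~7], [8]): the
flows of a bi-Hamiltonian hierarchy commute, and a Hamiltonian flow preserves its Hamiltonian
operator. In formulas,
\begin{equation}
\ell_n(K_m)=\ell_m(K_n),\qquad X_n(B^i)=\ell_nB^i+B^i\ell_n^\dagger,\quad i=1,2. \tag{2.1}
\end{equation}

Let $w$ be unconstrained for the moment, and set $X_n(w)=-\ell_n^\dagger(w)$. Then $X_n$ is the
canonical Hamiltonian field in the variables $(u,w)$ with Hamiltonian $w^tK_n$. The bracket of two
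such Hamiltonians has density $w^t(\ell_nK_m-\ell_mK_n)=0$, so the extended $X_n$ still commute.
Also, by (2.1),
\begin{equation}
X_n(B^iw)=\ell_n(B^iw),\qquad i=1,2. \tag{2.2}
\end{equation}

Adjoin free columns $w^{[0]}=w,w^{[1]},w^{[2]},\dots$. Let $\mathcal R$ be the algebra of
polynomials in their jets, with coefficients depending on the jets of $u$. Define
\begin{equation}
Z(u)=-B^1w,\qquad Z(w^{[j]})=w^{[j+1]},\qquad X_n(w^{[j]})=Z^j(X_nw). \tag{2.3}
\end{equation}
The commutator $[X_n,Z]$ kills each $w^{[j]}$ by definition, and kills $u$ by (2.2) with $i=1$.
So it is zero. Then $[X_m,X_n]$ commutes with $Z$ and kills $u$ and $w$, so it is zero too. Hence
the derivations
\begin{equation}
D_n=X_n+Z \tag{2.4}
\end{equation}
commute, and $D_n(u)=K_n-B^1w$. Let $\mathcal I$ be the ideal generated by the jets of all
$Z^j(B^2w)$. By (2.2) with $i=2$, it is preserved by every $X_n$, hence by every $D_n$.

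It remains to identify $\mathcal R/\mathcal I$. Fix $n$. By induction, $D_n^j(w)-w^{[j]}$ involves
only $u,w^{[0]},\dots,w^{[j-1]}$. So the $D_n^j(w)$ may replace the $w^{[j]}$ as free generators.
By (2.2) and induction, $D_n^j(B^2w)-Z^j(B^2w)$ lies in the ideal generated by the jets of
$Z^i(B^2w)$, $i<j$. So $\mathcal I$ is also generated by the jets of the $D_n^j(B^2w)$. Thus, for
every $n$, the quotient $\mathcal R/\mathcal I$ is the algebra of local functions of the $n$-th
system (1.2), and $D_n$ is its total time derivative. Formula (1.4) follows from (2.4). This
proves (A).

\head{Remark 2.5.} No rescaling or solvability of the constraint was needed. In particular (A)
covers the Gel'fand--Dickey hierarchies, which were left open in [9]. If $w=\delta G/\delta u$
with $G$ conserved by all the $K_n$, then $X_n(w)=-\ell_n^\dagger(w)$ automatically. So the
commuting flows of [9] are specializations of (2.4).

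\section{The Riccati Coordinates}

From now on $B^1,B^2$ are given by (1.3), and $f\sim h$ means $f-h\in\operatorname{Im}\p$. We
first build a model, and then show that it is the system (1.5).

Let $\iota$ run over the pairs $(a,k)$ with $k<m_a$. Take independent variables
\begin{equation}
x,\quad t,\quad u_i,\quad p^a_k,\quad q^a_k,\quad c_\iota^{(j)}\qquad(i,j,k\ge0), \tag{3.1}
\end{equation}
with $u=u_0$ and $c_\iota=c_\iota^{(0)}$. Let $\A$ be the algebra of germs of holomorphic
functions of finitely many of them, at a point where $p^a_0\ne q^a_0$ and $c^a_{m_a-1}\ne0$ for
all $a$. By derivations of $\A$ we mean vector fields, possibly with infinitely many components.

For each $a$ form the series $p=\sum p_k\epsilon^k$ and $q=\sum q_k\epsilon^k$. Define $\p$ by
$\p x=1$, $\p t=\p c_\iota^{(j)}=0$, $\p u_i=u_{i+1}$ and
\begin{equation}
p_x=\lambda/4-u-p^2,\qquad q_x=\lambda/4-u-q^2. \tag{3.2}
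\end{equation}
Put $g=\sum g_k\epsilon^k=1/(p-q)$ and $s=\sum s_k\epsilon^k=g_x$. Then
\begin{gather}
s=(p+q)g,\qquad g_{xx}=(\lambda/2-2u+2pq)g, \tag{3.3$a$}\\
B_\lambda(g)=0,\qquad g_x^2-2gg_{xx}-(4u-\lambda)g^2=1. \tag{3.3$b$}
\end{gather}
Let $\C\subset\A$ consist of the functions of $t$ and the $c_\iota^{(j)}$.

\head{Lemma 3.4.} \emph{Let $f\in\A$ satisfy $\p f=\sum_a(\xi_ap^a_0+\eta_aq^a_0)f$, with
$\xi_a,\eta_a\in\mathbb C$. If $\xi_a\ne\eta_a$ for some $a$, then $f=0$. If all $\xi_a,\eta_a$
vanish, then $f\in\C$.}

\smallskip\noindent
\emph{Proof.} The function $f$ contains no $u_i$, since the highest one would produce $u_{i+1}$
on the left side only. For a polynomial $h(\lambda)$, consider the vector fields that send each of
the series $v=p^a,q^a$ to $h$, to $hv$ and to $hv^2$ respectively, and kill the other variables.
Call the first one $E_h$. Obtain $J_h$ from the second by adding multiplication by
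$\frac12\sum h(\lambda_a)(\xi_a+\eta_a)$. Obtain $F_h$ from the third by adding multiplication by
$\sum h(\lambda_a)(\xi_ap^a_0+\eta_aq^a_0)$. Then
\[
[E_h,F_{h'}]=2J_{hh'},\qquad [E_h,J_{h'}]=E_{hh'},\qquad [J_h,F_{h'}]=F_{hh'}.
\]
Splitting the equation for $f$ in powers of $u$ gives $E_1f=0$ and $Lf=0$, where
$L=\p/\p x+E_\lambda/4-F_1$. The operators that kill $f$ form a Lie algebra. It contains
$[E_1,L]=-2J_1$. The three terms of $L$ are eigenvectors of $\operatorname{ad}J_1$ with
eigenvalues $0,-1,1$, so it contains each of them. Hence it contains all $E_h,J_h,F_h$.

Only a finite Taylor polynomial of $h$ at each $\lambda_a$ affects $f$, and these can be
prescribed independently. Fix a point and an index $a$, and let $\bar p,\bar q$ be the values of
$p^a,q^a$ there. Take $h=1$ at $\lambda_a$ and $h=0$ at the other $\lambda_{a'}$, to high order.
At the chosen point, the operator $F_h-J_{h(\bar p+\bar q)}+E_{h\bar p\bar q}$ reduces to
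multiplication by $\frac12(\xi_a-\eta_a)(p_0-q_0)$. This gives the first claim. Since $p-q$ is an
invertible series, the fields $E_h,J_h$ span all the $p$- and $q$-directions on which $f$ depends.
This gives the second. \hfill$\square$

\medskip
Let $d$ be the differential in the variables (3.1) other than $x,t$, and let $\Omega$ be the
module of the corresponding 1-forms. The derivation $\p$ acts on $\Omega$ and commutes with $d$.

Suppose $\alpha\,du=\p\theta$ with $\theta\in\Omega$. Then $\theta$ contains no $du_i$, as the
highest one would produce $du_{i+1}$. The coefficient of the highest $dp^a_k$ in $\theta$ is
killed by $\p-2p^a_0$, so it vanishes by Lemma 3.4, and likewise for $dq^a_k$. Hence $\alpha=0$.
We may therefore write $\alpha=\delta\rho/\delta u$ whenever $d\rho-\alpha\,du\in\p\Omega$. This
extends the usual variational derivative, and it vanishes on $\operatorname{Im}\p$. From (3.2),
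$dp=-g\,du-\p(g\,dp)$ and $dq=g\,du+\p(g\,dq)$, so that
\begin{equation}
\delta p_k/\delta u=-g_k,\qquad \delta q_k/\delta u=g_k. \tag{3.5}
\end{equation}
In particular, no nonzero $\C$-multiple of $u$, $p_1$ or $q_1$ lies in $\operatorname{Im}\p$.

Call $\phi\in\A$ \emph{admissible} if, for each $a$, the equations
\begin{equation}
(\p+2p)P=(\p+2q)Q=-\phi \tag{3.6}
\end{equation}
have solutions $P,Q\in\A[[\epsilon]]$. These are unique by Lemma 3.4. Thus $\phi$ is admissible
exactly when some derivation $Y_\phi$ commutes with $\p$, kills $x$ and $\C$, and sends $u$ to
$\phi$. That derivation is unique, with $Y_\phi p=P$ and $Y_\phi q=Q$.

To produce admissible functions, set
\begin{equation}
\Pi(\gamma,p)=\p(2\gamma p-\gamma_x)=-2\gamma p^2+2\gamma_xp-\gamma_{xx}+(\lambda/2-2u)\gamma.
\tag{3.7}
\end{equation}
By (3.2) and (3.3$a$),
\begin{equation}
(\p+2p)\Pi(\gamma,p)=-B_\lambda(\gamma),\qquad \Pi(g,p)=0, \tag{3.8}
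\end{equation}
and the same holds with $q$ for $p$. Consider the rational functions of $\lambda$
\begin{equation}
\gamma_n=\sum_{j=0}^{n-1}\lambda^j\,\frac{\delta H_{n-j}}{\delta u},\qquad
\gamma^a_k=-\sum_{j=0}^k(\lambda-\lambda_a)^{j-k-1}g^a_j. \tag{3.9}
\end{equation}
The sums $B_\lambda(\gamma_n)$ and $B_\lambda(\gamma^a_k)$ telescope to $K_n$ and $s^a_k$. For
either choice of $\gamma$, the series $P=\Pi(\gamma,p)$ and $Q=\Pi(\gamma,q)$ have no poles.
Indeed, at $\lambda_a$ we may add $\epsilon^{-k-1}g^a$ to $\gamma^a_k$ without changing them, by
(3.8). So $K_n$ and $s^a_k$ are admissible. Denote the corresponding derivations by $X_n$ and
$N^a_k$. Each of them acts on every series $g$ by
\begin{equation}
g\mapsto-g^2(P-Q)=2(\gamma g_x-\gamma_xg). \tag{3.10}
\end{equation}

\head{Lemma 3.11.} \emph{The derivations $X_n,N^a_k$ commute pairwise. Each of them maps all the
$H_m$ and all the $p^{a'}_j$ into $\operatorname{Im}\p$.}

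\smallskip\noindent
\emph{Proof.} By the uniqueness in (3.6), it suffices to check that each commutator kills $u$.
For $[X_m,X_n]$ this is (2.1). Linearizing $K_n=B_\lambda(\gamma_n)$, taking the adjoint and using
$B_\lambda(g)=0$, we get
\[
\ell_n^\dagger(g)=2(\gamma_{n,x}g-\gamma_ng_x)=-X_n(g).
\]
Since $\ell_n\p+\p\ell_n^\dagger=0$ by (2.1), this gives $X_n(g_x)=\ell_n(g_x)$, that is,
$[X_n,N^a_k]u=0$.

Next, $\sum_k(\mu-\lambda_a)^k\gamma^a_k=g^a(\mu)/(\mu-\lambda)$. So by (3.10),
\[
\sum_k(\mu-\lambda_a)^kN^a_k\big(g^{a'}(\lambda)\big)
=2\,\frac{g^a(\mu)g^{a'}_x(\lambda)-g^a_x(\mu)g^{a'}(\lambda)}{\mu-\lambda}.
\]
The right side is a power series, also for $a=a'$, and it is symmetric under
$(a,\mu)\leftrightarrow(a',\lambda)$. Hence $N^a_k(g^{a'}_j)=N^{a'}_j(g^a_k)$. Applying $\p$
gives $[N^a_k,N^{a'}_j]u=0$.

The conservation of $p$ is the first equality in (3.7), and $X_n(H_m)\sim0$ is classical. Finally,
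put $h_m=\delta H_m/\delta u$. Then
\[
h_mg_x\sim-B^2(h_{m-1})g\sim\lambda h_{m-1}g_x\sim\dots\sim\lambda^{m-1}g_x/2\sim0,
\]
so $N^a_k(H_m)\sim0$. \hfill$\square$

\medskip
Now put $X_K=\sum\nu_nX_n$ and
\begin{equation}
\nabla=\frac{\p}{\p t}+\sum_{\iota,j}c_\iota^{(j+1)}\frac{\p}{\p c_\iota^{(j)}},\qquad
D=\nabla+X_K-\sum_\iota c_\iota N_\iota,\qquad W\equiv Cg\pmod{\epsilon^m}. \tag{3.12}
\end{equation}

\head{Lemma 3.13.} \emph{These formulas identify $(\A,\p,D)$ with the algebra of local functions
of (1.5) and its two total derivatives. Every regular point is obtained in this way.}

\smallskip\noindent
\emph{Proof.} We have $[\p,D]=0$, $B_\lambda(W)\equiv0$ and $w_{m-1}=\sum_{k<m}c_kg_k$. So (1.5)
holds with $D$ as the time derivative. The coordinates on the prolonged system (1.5) are
$x,t,u_i$ and the $t$-derivatives of all orders $j\ge0$ of the coefficients of $W,W_x,W_{xx}$. We
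must show that the passage to them from (3.1) is invertible.

Give $c_\iota^{(j)}$ the level $j$, and $p^a_k,q^a_k$ the level $\lfloor k/m_a\rfloor$. On level
$0$, by (3.3), the inverse is given by (1.6) and
\begin{equation}
p\equiv\frac{W_x+C}{2W},\qquad q\equiv\frac{W_x-C}{2W}\pmod{\epsilon^m}. \tag{3.14}
\end{equation}
The contribution of the $a$-th source to $D$ has $\gamma=\epsilon^{-m}W$. By (3.7) and (3.14),
\begin{equation}
D(p_k)=-2c_{m-1}\,p_{k+m}+\cdots,\qquad D(q_k)=2c_{m-1}\,q_{k+m}+\cdots. \tag{3.15}
\end{equation}
The dots involve only the $u_i$, variables of level $0$, and coefficients of the same series with
index less than $k+m$. Also $D(c_\iota^{(j)})=c_\iota^{(j+1)}$. So the iterated $D$-derivatives of
the variables of level $0$ are related to the variables of all levels by a triangular substitution
with nonzero diagonal. \hfill$\square$

\medskip
The $X_n$ and $N^a_k$ commute with $\nabla$ and kill the $c_\iota$. By Lemma 3.11 they commute
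with $D$, and $D(H_n)\sim0\sim D(p^a_k)$. This proves (B).

\section{The Symmetries}

A symmetry is a local solution of the linearization of (1.5). Equivalently, it is a derivation $Y$
of $\A$ that kills $x,t$ and commutes with $\p$ and $D$. By Lemma 3.4,
$\kappa_\iota=Y(c_\iota)$ lies in $\C$. Hence
\[
Y=Y_\phi+\sum\nabla^j(\kappa_\iota)\,\p/\p c_\iota^{(j)},
\]
with $\phi=Y(u)$ admissible. For any $Y$ of this form, $[D,Y]$ commutes with $\p$ and kills $x$
and $\C$. So $Y$ is a symmetry if and only if $[D,Y]u=0$, that is,
\begin{equation}
\nabla\phi+[X_K,Y_\phi]u-\sum_\iota c_\iota[N_\iota,Y_\phi]u+\sum_\iota\kappa_\iota s_\iota=0.
\tag{4.1}
\end{equation}

For one of the series $v=p^a,q^a$, the \emph{$v$-order} of a function is the largest $k$ for which
it depends on $v_k$, or $-1$ if there is none. The derivation $\p$ does not raise it. By
(3.3$a$), $s_k$ has $p$-order and $q$-order $k$, with
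\begin{equation}
\p s_k/\p p_k=-2q_0g_0^2,\qquad \p s_k/\p q_k=2p_0g_0^2. \tag{4.2}
\end{equation}
It follows that the $s^a_k$, the $K_n$ and $xu_x+2u$ are linearly independent over $\C$. In
particular, $\phi$ determines the $\kappa_\iota$ through (4.1), and so determines $Y$. One family
of solutions of (4.1) is
\begin{equation}
\phi=\sum f_\iota s_\iota,\qquad \kappa_\iota=-\nabla f_\iota,\qquad f_\iota\in\C. \tag{4.3}
\end{equation}
We now take an arbitrary solution and reduce it in five steps.

\head{Step 1: the variables $c$.} Let $j$ be the largest index such that $\phi$ depends on some
$c_\iota^{(j)}$. By the uniqueness in (3.6), $Y_\phi$ involves no higher ones. Differentiating
(4.1) with respect to $c_\iota^{(j+1)}$ shows that each $\p\phi/\p c_\iota^{(j)}$ is a
$\C$-combination of the $s_{\iota'}$. Integrating, we see that $\phi$ changes by a term (4.3) when
all the $c_\iota^{(j)}$ are frozen at their base values. Subtract this symmetry and repeat. We may
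thus assume that $\phi$ contains no $c_\iota^{(j)}$ at all.

Until Step 5, ``constant'' means a function of $t$ alone. Let $\N$ be the span of the $s_\iota$
over the constants. Equation (4.1) now splits into
\begin{gather}
[N_\iota,Y_\phi]u\in\N\quad\text{for all }\iota, \tag{4.4$a$}\\
\p\phi/\p t+[X_K,Y_\phi]u\in\N. \tag{4.4$b$}
\end{gather}
Steps 2--4 use only (4.4$a$) with $\iota=(a,0)$. By (4.2) it reads
\begin{equation}
N_0(\phi)-2g_0^2(p_0Q_0-q_0P_0)\in\N. \tag{4.5}
\end{equation}
By Lemma 3.11, it survives the subtraction from $\phi$ of a constant multiple of any $s^{a'}_k$.

For $v=p^a$ or $q^a$, formulas (3.7) and (3.3$a$) give
$N^a_0(v)=2\epsilon^{-1}g_0(v-p_0)(v-q_0)-g_0/2$. Thus
\begin{equation}
N_0(p_k)=2p_{k+1}+\cdots,\qquad N_0(q_k)=-2q_{k+1}+\cdots, \tag{4.6}
\end{equation}
where the dots depend only on $p_0,q_0$ and on the coefficients of the same series up to index
$k$. The image under $N^a_0$ of any other variable has $p^a$-order and $q^a$-order at most $0$.

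\head{Step 2: the variables $q$.} Let $v,z$ be two of the $2M$ series, and let $r$ be the
$v$-order of $\phi$. We claim:
\begin{enumerate}
\item[(i)] if $z\ne v$, the $v$-order of $Y_\phi(z_0)$ is at most $r$;
\item[(ii)] the $v$-order of $Y_\phi(v_0)$ is at most $r'=\max(r+1,1)$, and its derivative with
respect to $v_{r'}$ is constant.
\end{enumerate}
Indeed, $R=Y_\phi(z_0)$ satisfies $(\p+2z_0)R=-\phi$. Suppose that its $v$-order $n$ exceeds $r$.
We differentiate this equation, using
\[
[\p/\p v_j,\p]=-2\sum_{i\ge0}v_i\,\p/\p v_{j+i}.
\]
If $z\ne v$, then $\p R/\p v_n$ is killed by $\p+2z_0-2v_0$, contrary to Lemma 3.4. If $z=v$ and
$n\ge1$, then $b=\p R/\p v_n$ is killed by $\p$, so it is a nonzero constant. If moreover $n>r'$,
differentiation with respect to $v_{n-1}$ gives $\p(\p R/\p v_{n-1})=2bv_1$, contrary to (3.5).
This proves the claim.

Suppose that $\phi$ has $q^a$-order $r\ge0$. By (i), (ii) and (4.6), the left side of (4.5) has
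$q^a$-order at most $r+1$. Its derivative with respect to $q_{r+1}$ is $-2\,\p\phi/\p q_r$ plus a
constant multiple of $p_0g_0^2$. On the other hand, it belongs to $\N$, so by (4.2) this
derivative is itself a constant multiple of $p_0g_0^2$. Hence $\p\phi/\p q_r$ is a constant
multiple of $\p s_r/\p q_r$, and subtracting a multiple of $s^a_r$ lowers $r$. We may therefore
assume that $\phi$ contains no $q$-variable.

\head{Step 3: the variables $p$.} We need the following observation, in which $\Pi$ is taken at
$\lambda=\lambda_a$.

\head{Lemma 4.7.} \emph{Let $(\p+2p_0)\tilde P=(\p+2q_0)\tilde Q=-\psi$ in $\A$. Suppose that
$\psi$ contains no $q$-variable, and that $\tilde Q$ contains none but $q_0=q^a_0$. Then
$\beta=-\frac14\p^2\tilde Q/\p q_0^2$ contains no $q$-variable, and}
\[
\tilde P=\Pi(\beta,p_0),\qquad \tilde Q=\Pi(\beta,q_0),\qquad \psi=B_{\lambda_a}(\beta).
\]

\noindent
\emph{Proof.} Differentiating the equation for $\tilde Q$ three times with respect to $q_0$ shows
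that $\p^3\tilde Q/\p q_0^3$ is killed by $\p-4q_0$. By Lemma 3.4,
$\tilde Q=-2\beta q_0^2+\beta_1q_0+\beta_2$ with coefficients free of $q_0$. The terms with
$q_0^2$ and $q_0$ in the equation give $\beta_1=2\beta_x$ and
$\beta_2=-\beta_{xx}+(\lambda_a/2-2u)\beta$. The rest follows from (3.8) and the uniqueness of
$\tilde P$. \hfill$\square$

\medskip
Fix $a$. By (ii), $b=\p Q_0/\p q_1$ is constant. By (3.2),
$(\p+2p_0)p_1=(\p+2q_0)q_1=1/4$. In view of (i) and (ii), Lemma 4.7 applies to
\[
\tilde P=P_0-bp_1,\qquad \tilde Q=Q_0-bq_1,\qquad \psi=\phi+b/4.
\]
Since $s_1=2g_0^2(p_0q_1-q_0p_1)$, condition (4.5) shows that
\begin{equation}
T=N_0(\psi)-2g_0^2(p_0\tilde Q-q_0\tilde P)=N_0(\psi)-2\,\p(\beta g_{0,x}-\beta_xg_0) \tag{4.8}
\end{equation}
is a combination of the $s^{a'}_k$ with constant coefficients. By (4.2), its $p^a$-order equals
its $q^a$-order. The latter is at most $0$, because $\psi$ and $\beta$ contain no $q$-variable.

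If $\phi$ had $p^a$-order $r\ge0$, then $\beta$ would have $p^a$-order at most $r$ by (i). So $T$
would have $p^a$-order $r+1$ by (4.6), a contradiction. Hence $\phi$ depends on $x,t,u_i$ only.
By (i), so does $\beta$.

\head{Step 4: the variables $u$.} Take $a=1$, so that $\lambda_a=0$ and $\psi=B^2(\beta)$. In
this step write $N,g,p,q$ for $N^1_0,g^1_0,p^1_0,q^1_0$. Since $T$ involves no Riccati variables
other than $p$ and $q$, it is a constant multiple of $g_x$. Expanding (4.8), we get
\begin{equation}
B^2(N\beta)+4\beta_xg_x+2\beta_{xx}g=\mathrm{const}\cdot g_x. \tag{4.9}
\end{equation}
We show that every solution $\beta(x,t,u,\dots,u_r)$ of (4.9) is a combination of $x$ and the
$\delta H_n/\delta u$, $n\ge1$, with constant coefficients. We use induction on $r$.

The function $\beta=x$ solves (4.9) with the constant $4$, so we may assume that the constant is
zero. If $\beta$ contains no $u_i$, then (4.9) becomes $2(p+q)\beta_x+\beta_{xx}=0$. So $\beta$ is
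constant, that is, a multiple of $\delta H_1/\delta u$.

In general, (4.9) now says that $(\beta_x,N\beta)$ is a variation of $(u,w)$ that preserves the
constraint $B^2(w)=0$ at $w=g$. Formulas (1.6) and (3.14), with $m=1$, convert this constraint
into $c_x=0$ and two Riccati equations, and give $w=c/(p-q)$. Linearize them at $w=g$, $c=1$. We
obtain functions $\kappa,\tilde P,\tilde Q$ of $x,t,u_i,p,q$ with
\[
\p\kappa=0,\qquad(\p+2p)\tilde P=(\p+2q)\tilde Q=-\beta_x,\qquad
N\beta=\kappa g-g^2(\tilde P-\tilde Q).
\]
By Lemma 4.7, $\beta_x=B^2(\tilde\beta)$ and
$N\beta=\kappa g+2(\tilde\beta g_x-\tilde\beta_xg)$, with $\tilde\beta$ free of $q$. It is also
free of $p$, because $\p\tilde Q/\p p$ is killed by $\p+2q-2p$. Applying $\p$ to the formula for
$N\beta$ gives
\[
N(B^2\tilde\beta)-2\,\p(\tilde\beta g_x-\tilde\beta_xg)=\kappa g_x,
\]
which is (4.9) for $\tilde\beta$. As $B^2(\tilde\beta)$ has order $r+1$ in $u$, the function
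$\tilde\beta$ has order $r-2$ or contains no $u_i$. By induction, $\beta_x$ is a combination of
the $K_n$ and of $\frac12B^2(x)=xu_x+2u$. The last term is absent, since $xu_x+2u\sim u\not\sim0$.
Integration completes the induction.

\head{Step 5: the variable $t$.} Restoring the terms subtracted in Step 2, we have
\begin{equation}
\phi=\sum a_nK_n+\sum b^a_ks^a_k+e\,(xu_x+2u)+e', \tag{4.10}
\end{equation}
with coefficients depending on $t$. The functions $xu_x+2u$ and $1$ are admissible. For them
$P=xp_x+p-2\lambda p_\lambda$ and $P=-4p_\lambda$ respectively, and $Q$ is given by the same
formulas in $q$. Since $s$ is homogeneous of degree $0$ in $(p,q)$, Lemma 3.11 gives
\begin{equation}
[N^a_k,Y_\phi]u=(k+1)\big(2e\,s^a_k+(2e\lambda_a+4e')\,s^a_{k+1}\big). \tag{4.11}
\end{equation}
For $k=m_a-1$, condition (4.4$a$) forces $e\lambda_a+2e'=0$ for every $a$. As $\lambda_1=0$, this
means that $e'=0$, and that $e=0$ if $M>1$.

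The polynomial $K_n$ has weight $2n+1$ when $u_i$ has weight $i+2$. Therefore
$[X_K,Y_\phi]u=-eK^\sharp$. Condition (4.4$b$) now says that $e$, the $b^a_k$ with $k\ge m_a$, and
$\sum a_nK_n-etK^\sharp$ do not depend on $t$. So $\phi$ has the form (1.7).

Conversely, the first three groups of terms in (1.7) are symmetries by (B) and (4.3). For $M=1$,
the function $xu_x+2u+tK^\sharp$ solves (4.1) with $\kappa_k=(2k+2)c_k$, by (4.11). This
proves (C).

\section{The Conservation Laws}

A conservation law is a pair $(\rho,\sigma)$ with $D\rho=\p\sigma$. It is trivial if it equals
$(\p f,Df)$ for some $f\in\A$. We first attach a symmetry to it.

Let $\Omega_0\subset\Omega$ be spanned by the $du_i$ and the differentials of the variables of
level $0$. By Lemma 3.13, the $du_i$ and the iterated $D$-derivatives of these differentials form
a basis of $\Omega$. Moreover $D(du_i)\in\Omega_0$. Integrating by parts, write
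$d\sigma=\tau+D\theta$ with $\tau\in\Omega_0$. Then $D(d\rho-\p\theta)=\p\tau\in\Omega_0$. Since
$D$ raises the level, $d\rho-\p\theta$ is a combination of the $du_i$ alone. Adding a suitable
combination of the $du_i$ to $\theta$, and adjusting $\tau$, we obtain
\begin{equation}
d\rho=\alpha\,du+\p\theta,\qquad d\sigma=\tau+D\theta,\qquad D(\alpha\,du)=\p\tau,\qquad
\tau\in\Omega_0. \tag{5.1}
\end{equation}
Thus $\alpha=\delta\rho/\delta u$ exists.

Put $w_*=\sum_aw^a_{m_a-1}$ and $\ell=\sum\nu_n\ell_n$. Since $Du=K-\p w_*$, integration by parts
in $x$ turns the third equation in (5.1) into
\begin{equation}
(D\alpha+\ell^\dagger\alpha)\,du+\alpha_x\,dw_*=\p\tau',\qquad\tau'\in\Omega_0, \tag{5.2}
\end{equation}
where $\tau'=\tau$ if $\alpha=0$. Let $\res$ denote the coefficient of $\epsilon^{-1}$. By (3.12),
\[
dw_*=\sum_a\res\,\epsilon^{-m}\big(g\,dC-Cg^2(dp-dq)\big).
\]
The left side of (5.2) contains no $du_i$ with $i\ge1$, so $\tau'$ contains no $du_i$ at all. As
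the series $Cg^2$ is invertible, we can write
\[
\tau'=\sum_a\res\,\epsilon^{-m}Cg^2(Q\,dp-P\,dq)+\sum_\iota e_\iota\,dc_\iota,
\]
with $P,Q$ defined modulo $\epsilon^m$ for each $a$. By (3.2),
\[
\p\tau'=\sum_a\res\,\epsilon^{-m}Cg^2\big((Q_x+2qQ)\,dp-(P_x+2pP)\,dq+(P-Q)\,du\big)
+\sum_\iota\p(e_\iota)\,dc_\iota .
\]
Comparison with (5.2) gives
\begin{gather}
(\p+2p)P\equiv(\p+2q)Q\equiv-\alpha_x\pmod{\epsilon^m}, \tag{5.3$a$}\\
D\alpha+\ell^\dagger\alpha=\sum_a\res\,\epsilon^{-m}Cg^2(P-Q). \tag{5.3$b$}
\end{gather}

Consider the variation $u\mapsto\alpha_x$, $W\mapsto-Cg^2(P-Q)$. By (5.3$a$) it preserves the
constraints in (1.5) and does not vary $C$. Applying $\p$ to (5.3$b$) and using
$\p\ell^\dagger=-\ell\p$, we see that it preserves the first equation in (1.5) as well. So it is a
symmetry with $\phi=\alpha_x$ and all $\kappa_\iota=0$.

By (C), $\alpha_x$ has the form (1.7). Here $e=0$, since $u\not\sim0$. Then
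$\nabla f_\iota=-\kappa_\iota=0$, so the $f_\iota$ are numbers. By Lemma 3.4, $\alpha$ is a
combination of the $\delta H_n/\delta u$ and the $g^a_k$ with numerical coefficients, plus an
element of $\C$. In view of (3.5), we can subtract conservation laws with densities $H_n,p^a_k$
and assume that $\alpha\in\C$. Then $P\equiv Q\equiv0$ by (5.3$a$) and Lemma 3.4. Also
$\ell^\dagger\alpha=0$, because $K\sim0$. So (5.3$b$) gives $\nabla\alpha=0$, and $\alpha$ is a
number. Subtracting the conservation law with density $2\alpha H_1$, we reach $\alpha=0$.

It remains to show that then $\rho\sim0$. We have $d\rho=\p\theta$, and
$\tau=\sum e_\iota\,dc_\iota$ with $e_\iota\in\C$. The 2-form $\omega=d\theta$ satisfies
\[
\p\omega=0,\qquad D\omega=-d\tau.
\]
Suppose that $dp^a_k$ occurs in $\omega$, with $k$ maximal. By (3.15), $D\omega$ then contains
$dp^a_{k+m_a}$, whereas $d\tau$ does not. So no $dp^a_k$ occurs, and likewise no $dq^a_k$. The
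equation $\p\omega=0$ then excludes the $du_i$, and shows that the coefficients of $\omega$ lie
in $\C$.

By the Poincar\'e lemma, $\omega=d\theta_0$ for a form $\theta_0$ in the $dc_\iota^{(j)}$ with
coefficients in $\C$, and $\theta-\theta_0=df$ for some $f\in\A$. Since $\p\theta_0=0$, we get
$d(\rho-\p f)=0$. So $\rho-\p f$ is a function of $x$ and $t$, and $\rho\sim0$.

The conservation law is therefore equivalent to $(0,\sigma)$, and $\sigma\in\C$ by Lemma 3.4. By
the same lemma it is trivial exactly when $\sigma\in\nabla\C$. Finally, the variational
derivatives $\delta H_n/\delta u$ and $-g^a_k$ of our densities are linearly independent, which
gives the uniqueness. This proves (D).

\section{The KdV6 Equation}

For (1.1) we have $M=m_1=1$ and $K=K_2$. Write $c=c_0$. Then
\begin{equation}
c^2=w_x^2-2ww_{xx}-4uw^2,\qquad p_0=\frac{w_x+c}{2w},\qquad g_0=\frac wc. \tag{6.1}
\end{equation}
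The derivation $Z=D-X_2$ of Section 2 is given by
\begin{equation}
Z(u)=-w_x,\qquad Z(w)=y:=w_t-2uw_x+2u_xw. \tag{6.2}
\end{equation}
On $p$ and $q$ it acts as $-cN_0$. The formula preceding (4.6) therefore becomes a recursion that
needs no integration:
\begin{equation}
2c\,p_{k+1}=\frac w2\,\delta_{k0}-Z(p_k)-2w\sum_{i=1}^kp_ip_{k+1-i}. \tag{6.3}
\end{equation}
The $q_k$ are obtained by changing the sign of $c$. In particular,
\begin{equation}
g_1=-g_0^2(p_1-q_1)=\frac{wy_x-w_xy-w^3}{2c^3}, \tag{6.4}
\end{equation}
and $u_\tau=\p(g_1)$ is the first symmetry of the second hierarchy outside the family (4.3).

Differentiating (3.2) with respect to $\lambda$ gives $p_\lambda=g/4-\p(gp_\lambda)$. Hence
$(k+1)p_{k+1}\sim g_k/4$, while $p_0\sim c/(2w)$. By (D), a basis of the conserved densities of
$KdV6$ modulo $\operatorname{Im}\p$ is
\begin{equation}
H_1,\ H_2,\ H_3,\ \dots;\qquad \frac cw,\quad \frac wc,\quad g_1,\quad g_2,\ \dots \tag{6.5}
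\end{equation}
For $KdV_n6$ the only change is that $y=w_t+\ell_n^\dagger(w)$.

\head{Remark 6.6.} The three third-order symmetries found in [4] correspond to the terms $K_2$,
$xu_x+2u+3tK_2$ and $f\,\p(g_0)$ of (1.7), the last one with $f=h(t)c$.

\head{Remark 6.7.} A search among polynomial or rational expressions cannot find the second
hierarchy. A rational function of the jets of $u$ and $w$ is invariant under $c\mapsto-c$,
$p\leftrightarrow q$, whereas every $g_k$ changes sign. Comparing the derivatives of (1.7) with
respect to the highest $p_k$ and $q_k$ shows that a rational symmetry has $b_k=0$ for all $k\ge1$.
If $\rho$ and $\sigma$ are rational, then so is $\alpha$ in (5.1), and the same comparison
excludes every $g_k$ from $\alpha$. So Kupershmidt's densities $H_n$ span the densities of all
rational conservation laws of $KdV_n6$.

\head{Remark 6.8.} Statements (C) and (D) concern the system (1.5) as written. Its reduction
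$c\equiv0$, in which $w$ is the square of a single eigenfunction, has no regular points and is not
covered. Neither are symmetries that depend on nonlocal variables, such as the potential
$\p^{-1}u$.

\begin{thebibliography}{99}

\bibitem{1} V. E. Adler, 3D consistency of negative flows, arXiv:2407.09813.

\bibitem{2} M. Fisher and J. Schiff, The Camassa--Holm equation: conserved quantities and the
initial value problem, arXiv:solv-int/9901001.

\bibitem{3} I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of
Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, \emph{Russian
Math. Surveys} \textbf{30}:5 (1975), 77--113.

\bibitem{4} A. Karasu-Kalkanl\i, A. Karasu, A. Sakovich, S. Sakovich and R. Turhan, A new
integrable generalization of the Korteweg--de Vries equation, \emph{J. Math. Phys.} \textbf{49}
(2008), 073516; arXiv:0708.3247.

\bibitem{5} P. H. M. Kersten, I. S. Krasil'shchik, A. M. Verbovetsky and R. Vitolo, Integrability
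of Kupershmidt deformations, \emph{Acta Appl. Math.} \textbf{109} (2010), 75--86; arXiv:0812.4902.

\bibitem{6} A. Kundu, Exact accelerating solitons in nonholonomic deformation of the KdV equation
with two-fold integrable hierarchy, \emph{J. Phys. A} \textbf{41} (2008), 495201; arXiv:0806.2743.

\bibitem{7} A. Kundu, R. Sahadevan and L. Nalinidevi, Nonholonomic deformation of KdV and mKdV
equations and their symmetries, hierarchies and integrability, arXiv:0811.0924.

\bibitem{8} B. A. Kupershmidt, \emph{Discrete Lax Equations and Differential-Difference Calculus},
Ast\'erisque \textbf{123} (1985).

\bibitem{9} B. A. Kupershmidt, KdV6: an integrable system, \emph{Phys. Lett. A} \textbf{372}
(2008), 2634--2639; arXiv:0709.3848.

\bibitem{10} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed.,
Springer, 1993.

\bibitem{11} A. G. Rasin and J. Schiff, The Gardner method for symmetries, arXiv:1102.2591;
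B\"acklund transformations for the Camassa--Holm equation, arXiv:1508.05636.

\bibitem{12} Y. Yao and Y. Zeng, The bi-Hamiltonian structure and new solutions of KdV6 equation,
arXiv:0810.1986.

\bibitem{13} A. V. Zhiber and A. B. Shabat, Klein--Gordon equations with a nontrivial group,
\emph{Soviet Phys. Dokl.} \textbf{24} (1979), 607--609.

\bibitem{14} R. Zhou, Mixed hierarchy of soliton equations, \emph{J. Math. Phys.} \textbf{50}
(2009), 123502.

\end{thebibliography}
\end{document}
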